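\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Basdim}{\mathrm{asdim}_{\mathbf{B}}}
\newcommand{\asdim}{\mathrm{asdim}}

\begin{document}

\title{Borel asymptotic dimension and group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conley, Jackson, Marks, Seward, and Tucker-Drob showed that for a class of amenable groups containing the polycyclic groups and the lamplighter group, the Borel asymptotic dimension of any free action is finite and equals the asymptotic dimension of the group. They obtained the same upper bound for the dynamic asymptotic dimension of free actions on zero-dimensional spaces. We give a short, self-contained proof of their full theorem. The new ingredient is an extension theorem that lifts finite dimension from one compact action of a quotient $G/N$ to an action of $G$. As a by-product, the result extends to all countable virtually solvable groups of finite Hirsch length, such as $\Z_2 \wr \Z^2$.
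\end{abstract}

\maketitle

\section{Introduction}

A metric space has asymptotic dimension at most $d$ if, at any prescribed scale, it can be covered by $d+1$ sets that each fall apart into uniformly bounded pieces. This invariant is due to Gromov \cite{G93} (see \cite{BD08} for background). When the space comes from a group action, one can ask that the covering sets respect additional structure. Open sets lead to the \emph{dynamic asymptotic dimension} of Guentner, Willett, and Yu \cite{GWY17}. Borel sets lead to the \emph{Borel asymptotic dimension} $\Basdim(G \acts X)$ of Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST}.

Our purpose is to give a simpler proof of the main theorem of the latter paper. All spaces are assumed to be nonempty.

\begin{thm}[{\cite[Thm. 1.3]{CJMST}}] \label{intro:main}
Let $G = G_0 \geq G_1 \geq \cdots \geq G_n = \{1\}$ be normal subgroups of a countable group $G$. Suppose that each $G_k/G_{k+1}$ is finite, is an increasing union of finite characteristic subgroups, or is torsion-free abelian of finite $\Q$-rank. For $k = 0$, allow in addition the groups of uniform local polynomial volume-growth and $\Z_2 \wr \Z$. Then $\asdim(G) < \infty$, and:
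\begin{enumerate}
\item[(a)] every free Borel action of $G$ on a standard Borel space $X$ satisfies $\Basdim(G \acts X) = \asdim(G)$;
\item[(b)] every free continuous action of $G$ on a locally compact $0$-dimensional second countable Hausdorff space has dynamic asymptotic dimension at most $\asdim(G)$.
\end{enumerate}
\end{thm}

Actions of finite Borel asymptotic dimension are hyperfinite \cite[Thm. 1.7]{CJMST}. Theorem \ref{intro:main} is thus the result that carried the study of Weiss' question, whether all Borel actions of amenable groups are hyperfinite, to groups of exponential growth. To our knowledge its original proof is the only one available. The later methods of Bernshteyn--Yu \cite{BY25} and Greb\'ik--Marks--Rozho\v{n}--Shinko \cite{GMRS} apply to general Borel graphs, but require subexponential growth.

The original proof climbs through the subgroups $G_k$. Along the way it maintains a property of the pair $(G_k, G)$ called good asymptotics. Each step requires an iterated saturation of a family of covers, a relative packing estimate, and an ordered coloring of the saturated pieces \cite[Lem. 6.2, Cor. 5.9, Lem. 6.3]{CJMST}. We use none of these. We induct on the quotients $G/G_k$, and our inductive hypothesis is just the desired conclusion. Say that $G$ has \emph{finite-dimensional actions} if all of its free Borel actions, and all of its free continuous actions on $0$-dimensional second countable Hausdorff spaces, have finite asymptotic dimension as measured by Borel and clopen covers respectively.

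\begin{thm} \label{intro:ext}
Let $N$ be a normal subgroup of a countable group $G$. Suppose that $N$ is finite, is an increasing union of finite characteristic subgroups, or is torsion-free abelian of finite $\Q$-rank. If $G/N$ has finite-dimensional actions, then so does $G$.
\end{thm}

There are two ideas in the proof. First, for any finite $C \subseteq G$ we cover $X$ by $\asdim(N)+1$ sets $U$ such that the whole neighborhood $CU$ falls into bounded pieces along the $N$-orbits. This comes almost for free, because the argument is the one needed anyway for the exact value of the dimension. Second, we let these pieces stand in for the points of $X/N$. Coloring them gives an approximately equivariant map from $U$ to a fixed compact free $G/N$-space, and we pull back a cover from that space.

Several ingredients are not new. Definition \ref{defn:good} is a reformulation of good asymptotics, although we need it only for the bottom term of a series, where it follows directly from counting. The counting is adapted from \cite[Sec. 5]{CJMST}, which builds on Jackson--Kechris--Louveau \cite{JKL02}. Proposition \ref{prop:thick} elaborates the proof of \cite[Thm. 4.2]{CJMST}. Reading a continuous function on a space of proper colorings as a local rule is a technique from the work of Bernshteyn \cite{B23}, and Shinko--Weilacher--Yu \cite{SWY} used local rules to transfer finite dimension from abelian groups to commutative monoids. Finally, Theorem \ref{intro:ext} is in the spirit of the Hurewicz-type theorems of Bell--Dranishnikov \cite{BD06} and Pilgrim \cite{P}. Those theorems start from a given map to a base space, while here such a map has to be built.

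Since only one normal subgroup is considered at a time, it is easy to admit further ones. The following extension is not needed for Theorem \ref{intro:main}. It settles the abelian case of the problem, raised at the end of \cite[Sec. 6]{CJMST}, of allowing locally finite quotients.

\begin{thm} \label{intro:torsion}
Theorems \ref{intro:main} and \ref{intro:ext} remain true if the groups $G_k/G_{k+1}$ and $N$ are also allowed to be torsion abelian. In particular, the conclusion of Theorem \ref{intro:main} holds for every countable virtually solvable group of finite Hirsch length.
\end{thm}

\subsection*{Outline}
Section \ref{sec:prelim} sets up a common language for the Borel and topological cases. Section \ref{sec:pack} contains the counting, and Section \ref{sec:thick} constructs the sets $U$ described above. Theorems \ref{intro:main} and \ref{intro:ext} are proved in Section \ref{sec:series}, and Theorem \ref{intro:torsion} in Section \ref{sec:torsion}. No result of \cite{CJMST} is used in the proofs.

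\section{Preliminaries} \label{sec:prelim}

\subsection{Groups and group actions}
All groups are countable. A \emph{scale} in $G$ is a finite symmetric subset containing $1$. The group $G$ has \emph{uniform local polynomial volume-growth} if there is $d \in \N$ such that $|S^r| = O(r^d)$ for every scale $S$.

From now on, an \emph{action} $G \acts X$ is either a free Borel action on a standard Borel space or a free continuous action on a $0$-dimensional second countable Hausdorff space. The \emph{admissible} subsets of $X$ are the Borel sets in the first case and the clopen sets in the second. They form a $G$-invariant Boolean algebra. A function on a subset of $X$ is \emph{admissible} if it has finite range and admissible fibers. An \emph{$\ell$-coloring} is an admissible function $X \to \{1, \ldots, \ell\}$.

\subsection{Asymptotic dimension}
Let $F$ and $A$ be scales and let $U \subseteq X$. An \emph{$F$-path} in $U$ is a sequence $x_0, \ldots, x_r \in U$ with $x_j = g_j x_{j-1}$ and $g_j \in F$. Its \emph{steps} $g_j$ and its \emph{displacement} $g_r \cdots g_1$ are well defined by freeness. Two points lie in the same \emph{$F$-component} of $U$ if such a path joins them. We call $U$ \emph{$(F,A)$-bounded} if every $F$-path in $U$ has displacement in $A$, and \emph{$F$-bounded} if this holds for some scale $A$. When $F$ lies in a subgroup $N$, we may replace $A$ by $A \cap N$.

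Let $\dim(G \acts X)$ be the least $d$ such that, for every scale $F$, the space $X$ is covered by $d+1$ admissible $F$-bounded sets. It is $\infty$ if there is no such $d$. For the left translation action on the discrete space $G$ this is $\asdim(G)$, and for a Borel action it is $\Basdim(G \acts X)$.\footnote{The other definition in \cite{CJMST} asks for a uniformly bounded Borel equivalence relation such that each set $Fx$ meets at most $d+1$ classes. Theorem \ref{intro:main} follows in that form too. The $F^2$-components of a partition into $d+1$ Borel $F^2$-bounded sets give such a relation, and the lower bound comes from restricting to one orbit.} For a continuous action on a locally compact space it is an upper bound for the dynamic asymptotic dimension, which only asks that each compact set be covered by $d+1$ open $F$-bounded sets. Restricting covers to one orbit gives
\begin{equation} \label{eq:lower}
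\asdim(G) \leq \dim(G \acts X).
\end{equation}

We will use the standard estimate behind the finite union theorem for asymptotic dimension (compare \cite{BD08} and \cite[Lem. 4.4]{CJMST}).

\begin{lem} \label{lem:union}
If $U$ is $(B,A)$-bounded and $V$ is $(BAB, D)$-bounded, then $U \cup V$ is $(B, ABDBA)$-bounded.
\end{lem}

\begin{proof}
A $B$-path in $U \cup V$ that avoids $V$ has displacement in $A$. For any other, the successive visits to $V$ form a $BAB$-path in $V$. The part up to the first visit has displacement in $BA$, and the part from the last visit onward has displacement in $AB$.
\end{proof}

\subsection{Colorings and selectors}
A set $M \subseteq X$ is \emph{$F$-separated} if $M \cap Fx = \{x\}$ for all $x \in M$. The greedy constructions below go back to Kechris--Solecki--Todorcevic \cite{KST99}.

\begin{lem} \label{lem:greedy}
Let $F$ be a scale and let $U \subseteq X$ be admissible.
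\begin{enumerate}
\item[(a)] There is an $|F|$-coloring of $X$ with $F$-separated color classes.
\item[(b)] There is an admissible $F$-separated set $M \subseteq U$ with $U \subseteq FM$.
\item[(c)] If $U$ is $(F,A)$-bounded, there is an admissible $t \colon U \to A$ such that $x \mapsto t(x)x$ is constant on $F$-components. Equivalently, $t(gx)g = t(x)$ whenever $g \in F$ and $x, gx \in U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). Let $O$ range over a countable algebra of admissible sets that separates points. The sets $O \setminus (F \setminus \{1\})O$ are $F$-separated, and by freeness they cover $X$. Disjointify them to get a partition $X_0, X_1, \ldots$. For $n = 0, 1, \ldots$ in turn, give each $x \in X_n$ the least color not already used on $Fx$. Each color class meets each $X_n$ in an admissible set. So the classes are Borel, or in the topological case open and hence clopen.

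(b). Start with $M = \varnothing$ and go through the color classes from (a). At each stage add the points of $U \setminus FM$ that have the current color.

(c). Apply (a) to $A$. The points of an $F$-component of $U$ have distinct colors, and we let $t(x)x$ be the point of least color in the component of $x$. Then $t(x)$ is determined by the colors of the points $ax$, $a \in A$, and by which of them lie in $U$. So $t$ is admissible.
\end{proof}

\section{Packing} \label{sec:pack}

In this section we identify the one property of normal subgroups that we need, and check it by counting.

\begin{defn} \label{defn:good}
A normal subgroup $N \lhd G$ is \emph{good} for an action $G \acts X$ if for every scale $C \subseteq G$ there is $\ell \in \N$ with the following property: for every scale $F \subseteq CN$ there are a scale $A \subseteq N$ and a cover of $X$ by $\ell$ admissible $(F,A)$-bounded sets.
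\end{defn}

Notice that $G$ itself is good exactly when $\dim(G \acts X) < \infty$.

\begin{lem} \label{lem:pack}
Let $N \lhd G$. Suppose that for every scale $C \subseteq G$ there is $\ell \in \N$ such that each finite subset of $N$ lies in a scale $B \subseteq N$ with $|B^4 C B^4| \leq \ell |B|$. Then $N$ is good for every action of $G$.
\end{lem}

\begin{proof}
Given $F \subseteq CN$, choose such a $B$ with $F \subseteq CB$, and put $E = B^3 C B^3$. By Lemma \ref{lem:greedy}(b) there is an admissible $B^2$-separated set $M$ with $B^2 M = X$. The sets $Bz$, $z \in M$, are disjoint, so $|M \cap Ex| \leq |BE|/|B| \leq \ell$ for all $x$.

For $n = 1, \ldots, \ell$ in turn, apply Lemma \ref{lem:greedy}(b) to $M \setminus \bigcup_{j<n} M_j$ to obtain an $E$-separated subset $M_n$. These sets exhaust $M$: if $z$ were left over, then $M \cap Ez$ would contain $z$ and a point of each $M_n$. So the $\ell$ sets $B^2 M_n$ cover $X$. Since $B^2 F B^2 \subseteq E$, an $F$-path in $B^2 M_n$ stays inside a single set $B^2 z$ with $z \in M_n$. Thus $B^2 M_n$ is $(F, B^4)$-bounded.
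\end{proof}

\begin{lem} \label{lem:examples}
In each of the following cases, $N \lhd G$ is good for every action of $G$:
\begin{enumerate}
\item[(i)] $N$ is finite or an increasing union of finite characteristic subgroups;
\item[(ii)] $N$ is torsion-free abelian of finite $\Q$-rank;
\item[(iii)] $G = \Z_2 \wr \Z$ and $N = \bigoplus_{\Z} \Z_2$;
\item[(iv)] $N = G$ has uniform local polynomial volume-growth.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a scale $C \subseteq G$. We verify the hypothesis of Lemma \ref{lem:pack}.

(i). Let $B$ be a large finite characteristic subgroup of $N$. It is normal in $G$, so $|B^4 C B^4| = |CB| \leq |C||B|$.

(ii). We may assume $\Z^d \leq N \leq \Q^d$. Conjugation by $c \in C$ is given by a rational matrix $T_c$. Choose a positive integer $a$ that clears the denominators of all the $T_c$ and bounds their operator norms for the sup norm. Put $\lambda = 4a(1+a)$. A given finite subset of $N$ lies in a group $\Lambda = N \cap \frac{1}{m}\Z^d$ for some $m$. This is a lattice in $\R^d$, and $aT_c \Lambda \subseteq \Lambda$. Let $B = \Lambda \cap [-r,r]^d$. Multiplication by $a$ maps $B^4 (c B^4 c^{-1})$ injectively into $\Lambda \cap [-\lambda r, \lambda r]^d$, which has at most $2\lambda^d |B|$ points for all large $r$. So $\ell = 2\lambda^d|C|$ works.

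(iii). Let $B = \bigoplus_{|i| \leq r} \Z_2$ with $r$ large. If conjugation by $c$ shifts coordinates by $s_c$, then $|B^4 c B^4| = |B (cBc^{-1})| \leq 2^{|s_c|}|B|$. So $\ell = \sum_{c \in C} 2^{|s_c|}$ works.

(iv). Let $d$ be as in the definition, and let $S$ be a scale containing $C$ and the given finite set. There is $r \geq 1$ with $|S^{9r}| \leq 2 \cdot 9^d |S^r|$, since otherwise $|S^{9^j}| \geq 2^j 9^{jd}$ for all $j$. Take $B = S^r$ and $\ell = 2 \cdot 9^d$.
\end{proof}

\section{Covers with bounded neighborhoods} \label{sec:thick}

The number $\ell$ in Definition \ref{defn:good} may grow with $C$. We now produce covers whose size does not. On the $n$th of the $\ell$ sets we copy a cover of the group $N$, at a scale that grows quickly with $n$, and then we take unions.

\begin{prop} \label{prop:thick}
Let $N \lhd G$ be good for $G \acts X$. Then $d = \asdim(N)$ is finite, and for all scales $C \subseteq G$ and $B \subseteq N$ there are admissible sets $U_0, \ldots, U_d$ covering $X$ such that each $CU_i$ is $B$-bounded.
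\end{prop}

\begin{proof}
Applying Definition \ref{defn:good} to the scale $\{1\}$ and restricting to one $N$-orbit shows that $d < \infty$.

Let $\ell$ be given by Definition \ref{defn:good} for the scale $C^2$. We first work inside the group. Put $A_0 = \{1\}$. For $n = 1, \ldots, \ell$, set
\[ B_n = B A_{n-1} B \quad \text{and} \quad F_n = C B_n C, \]
choose a scale $D_n \subseteq N$ and a cover of $N$ by $(N \cap F_n, D_n)$-bounded sets $T^n_0, \ldots, T^n_d$, and set
\[ A_n = A_{n-1} B (N \cap C D_n C) B A_{n-1}. \]
The scales $A_n$ increase and lie in $N$, so $F_1 \subseteq \cdots \subseteq F_\ell \subseteq C^2 N$.

By the choice of $\ell$, there are admissible sets $W_1, \ldots, W_\ell$ that cover $X$ and are $(F_\ell, A)$-bounded for some scale $A \subseteq N$. Let $t_n \colon W_n \to A$ be given by Lemma \ref{lem:greedy}(c), and define
\[ V^n_i = \{x \in W_n : t_n(x)^{-1} \in T^n_i\}, \qquad U_i = V^1_i \cup \cdots \cup V^\ell_i. \]
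The sets $U_0, \ldots, U_d$ are admissible and cover $X$.

If $g \in F_n$ and $x, gx \in W_n$, then $t_n(gx)^{-1} = g\, t_n(x)^{-1}$, and in particular $g \in N$. So $x \mapsto t_n(x)^{-1}$ turns an $F_n$-path in $V^n_i$ into an $(N \cap F_n)$-path in $T^n_i$ with the same steps. Hence $V^n_i$ is $(F_n, D_n)$-bounded. Next, if $c_0 v_0, \ldots, c_r v_r$ is a $B_n$-path with $c_j \in C$ and $v_j \in V^n_i$, then $v_0, \ldots, v_r$ is an $F_n$-path. Hence $CV^n_i$ is $(B_n, N \cap C D_n C)$-bounded. By Lemma \ref{lem:union} and induction on $n$, starting from the empty set, $CV^1_i \cup \cdots \cup CV^n_i$ is $(B, A_n)$-bounded. For $n = \ell$ this set is $CU_i$.
\end{proof}

\begin{cor} \label{cor:equal}
If $\dim(G \acts X) < \infty$, then $\dim(G \acts X) = \asdim(G)$.
\end{cor}

\begin{proof}
Take $N = G$ and $C = \{1\}$ in Proposition \ref{prop:thick}, and use \eqref{eq:lower}.
\end{proof}

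\section{Extensions and normal series} \label{sec:series}

We come to the inductive step. Let $Q = G/N$. We will define a compact space $Y$ of colorings of $Q$, take a clopen cover of $Y$, and note that this cover depends on only finitely many coordinates. Those coordinates tell us which $C$ to use in Proposition \ref{prop:thick}. We then color the components of $CU$ in order to map $U$ to $Y$. There is no circularity: since $N$ is good, the number of colors, and hence $Y$, can be fixed before we know how large the components are.

\begin{thm} \label{thm:ext}
If $N \lhd G$ is good for $G \acts X$ and $Q = G/N$ has finite-dimensional actions, then $\dim(G \acts X) < \infty$.
\end{thm}

\begin{proof}
Write $g \mapsto \bar g$ for the quotient map and fix a section $\sigma \colon Q \to G$ of it. For $q \in Q \setminus \{1\}$, let $\ell_q \geq 3$ be as in Definition \ref{defn:good} for the scale $\{1, \sigma(q), \sigma(q)^{-1}\}$. An $(F,A)$-bounded set with $A \subseteq N$ cannot contain both $x$ and $gx$ when $g \in F \setminus N$. Therefore, for every finite $L \subseteq \sigma(q)N$ there is an $\ell_q$-coloring $\kappa$ with
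\begin{equation} \label{eq:color}
\kappa(gx) \neq \kappa(x) \qquad (g \in L,\ x \in X).
\end{equation}

Let $Y$ be the space of families $y = (y_q)_{q \neq 1}$ of functions $y_q \colon Q \to \{1, \ldots, \ell_q\}$ such that $y_q(qp) \neq y_q(p)$ for all $p \in Q$. Each coordinate $y_q(p)$ is required to differ from at most two others, so any partial assignment that obeys the constraints extends greedily to a point of $Y$. Thus $Y$ is a nonempty compact metrizable $0$-dimensional space. The formula $(hy)_q(p) = y_q(ph)$ defines a continuous action of $Q$, which is free because $(qy)_q(1) \neq y_q(1)$. So $m = \dim(Q \acts Y)$ is finite, as is $d = \asdim(N)$. Given a scale $K \subseteq G$, we will cover $X$ by $(d+1)(m+1)$ admissible $K$-bounded sets.

Partition $Y$ into clopen $\bar K$-bounded sets $Z_0, \ldots, Z_m$. Applying Lemma \ref{lem:greedy}(c) to each of them gives an admissible $\tau \colon Y \to Q$ with
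\begin{equation} \label{eq:tau}
\tau(\bar k y)\, \bar k = \tau(y) \qquad \text{whenever } k \in K \text{ and } y, \bar k y \text{ lie in the same } Z_j.
\end{equation}
By compactness there is a finite $P \subseteq Q$ such that $\tau(y)$, and the set $Z_j$ containing $y$, depend only on the coordinates $y_q(p)$ with $p, q \in P$. Enlarge $P$ to contain $\tau(Y)$. Choose a scale $C \supseteq \sigma(P \bar K)$ and put $B = N \cap CKC$. By Proposition \ref{prop:thick}, $X$ is covered by $d+1$ admissible sets $U$ for which $CU$ is $B$-bounded. It suffices to partition one such $U$ into $m+1$ admissible $K$-bounded sets.

By Lemma \ref{lem:greedy}(c) there are a scale $A \subseteq N$ and an admissible $t \colon CU \to A$ such that $z \mapsto t(z)z$ is constant on the $B$-components of $CU$. For $x \in U$ and $p \in P\bar K$, let $s(p,x) \in A\sigma(p)x$ be the value of this map at $z = \sigma(p)x$. If $p \in P$, $k \in K$, and $x, kx \in U$, then the points $\sigma(p)kx$ and $\sigma(p\bar k)x$ lie in $CU$ and differ by $\sigma(p) k \sigma(p \bar k)^{-1} \in B$. Hence
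\begin{equation} \label{eq:s}
s(p, kx) = s(p \bar k, x) \qquad (p \in P,\ k \in K,\ x, kx \in U).
\end{equation}
For $q \in P \setminus \{1\}$, let $\kappa_q$ be an $\ell_q$-coloring satisfying \eqref{eq:color} for $L_q = \sigma(q)N \cap AC^2A$. If $p$ and $qp$ both lie in $P\bar K$, then $s(qp,x) \in L_q\, s(p,x)$, so $\kappa_q$ distinguishes these two points. We can therefore choose $\phi(x) \in Y$ with
\[ \phi(x)_q(p) = \kappa_q(s(p,x)) \qquad (q \in P \setminus \{1\},\ p \in P \bar K). \]
Using one fixed extension for each of the finitely many partial assignments that occur makes $\phi \colon U \to Y$ admissible.

We claim that each $\phi^{-1}(Z_j)$ is $K$-bounded. Suppose $k \in K$ and $x, kx \in \phi^{-1}(Z_j)$. By \eqref{eq:s}, the points $\phi(kx)$ and $\bar k \phi(x)$ agree in all coordinates with $p, q \in P$. So $\bar k \phi(x)$ lies in $Z_j$ and has the same $\tau$-value as $\phi(kx)$, and \eqref{eq:tau} gives $\tau(\phi(kx))\, \bar k = \tau(\phi(x))$. Now \eqref{eq:s} with $p = \tau(\phi(kx))$ yields
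\[ s\big(\tau(\phi(kx)), kx\big) = s\big(\tau(\phi(x)), x\big). \]
Thus the point $s(\tau(\phi(x)), x) \in ACx$ does not change as $x$ moves along a $K$-path in $\phi^{-1}(Z_j)$. It follows that $\phi^{-1}(Z_j)$ is $(K, CA^2C)$-bounded.
\end{proof}

\begin{proof}[Proof of Theorems \ref{intro:main} and \ref{intro:ext}]
Theorem \ref{intro:ext} follows from Theorem \ref{thm:ext} and Lemma \ref{lem:examples}(i),(ii).

Now let $G$ be as in Theorem \ref{intro:main}. If $G/G_1$ is not the lamplighter group, then Lemma \ref{lem:examples} shows that it is good as a subgroup of itself, that is, it has finite-dimensional actions. The same is true of $\Z$, and hence of $\Z_2 \wr \Z$ by Lemma \ref{lem:examples}(iii) and Theorem \ref{thm:ext}. Applying Theorem \ref{intro:ext} to $G_k/G_{k+1} \lhd G/G_{k+1}$ for $k = 1, \ldots, n-1$, we find that $G$ has finite-dimensional actions. By Corollary \ref{cor:equal}, every action satisfies $\dim(G \acts X) = \asdim(G) < \infty$. For Borel actions this is (a), and for continuous actions it implies (b).
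\end{proof}

\section{Torsion abelian subgroups} \label{sec:torsion}

In this last section we obtain one more class of good subgroups. In place of counting we use the color reduction of Cole and Vishkin \cite{CV86}.

\begin{lem} \label{lem:torsion}
A torsion abelian normal subgroup $N \lhd G$ is good for every action of $G$.
\end{lem}

\begin{proof}
Fix $g \in G \setminus N$ and a finite subgroup $B \leq N$. Call a coloring $\kappa$ \emph{$g$-proper} if $\kappa(gx) \neq \kappa(x)$ for all $x$. We claim that there is a $B$-invariant $g$-proper $16$-coloring $\kappa_g$.

Let $B_r$ be the group generated by the conjugates $g^j B g^{-j}$, $0 \leq j \leq r$. Since $N$ is abelian, $|B_r| \leq |B|^{r+1}$. Let $n_r$ be the least number of colors in a $B_r$-invariant $g$-proper coloring. One such coloring is obtained by applying Lemma \ref{lem:greedy}(a) to $B_r\{1, g, g^{-1}\}B_r$ and giving $x$ the least color that occurs on $B_r x$. Indeed, $B_r x$ and $B_r gx$ are disjoint and therefore have no color in common. So $n_r \leq 3|B|^{2r+2}$.

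Now let $\kappa$ be a $B_{r+1}$-invariant $g$-proper $n_{r+1}$-coloring, and write its colors as binary strings of length $\lceil \log_2 n_{r+1} \rceil$. Let $\kappa'(x) = (i, \kappa(x)_i)$, where $i$ is the first position at which $\kappa(x)$ and $\kappa(gx)$ differ. Then $\kappa'$ is $g$-proper, since $\kappa'(x) = \kappa'(gx)$ would force $\kappa(x)_i = \kappa(gx)_i$. It is $B_r$-invariant, since $B_r$ and $gB_rg^{-1}$ lie in $B_{r+1}$. Hence $n_r \leq 2 \lceil \log_2 n_{r+1} \rceil \leq 4\sqrt{n_{r+1}}$. Iterating gives $n_0/16 \leq (n_r/16)^{2^{-r}}$. Letting $r \to \infty$ and using the bound on $n_r$ proves the claim.

Given a scale $C$, put $\ell = 16^{|C|}$. For a scale $F \subseteq CN$, choose a finite subgroup $B \leq N$ with $C \cap N \subseteq B$ and $F \subseteq CB$, and color $x$ by $(\kappa_g(x))_{g \in C \setminus N}$. Suppose $x$ and $gbx$ have the same color, where $g \in C$ and $b \in B$. Then so do $bx$ and $gbx$, which forces $g \in N$ and hence $gb \in B$. So every color class is $(F,B)$-bounded.
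\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:torsion}]
Use Lemma \ref{lem:torsion} alongside Lemma \ref{lem:examples} in the proof of Theorems \ref{intro:main} and \ref{intro:ext}. If $G$ is virtually solvable, take the derived series of a solvable normal subgroup of finite index, and refine each of its quotients by the torsion subgroup. The result is a series of normal subgroups of $G$ whose quotients are finite, torsion abelian, or torsion-free abelian. Finite Hirsch length means that those of the last kind have finite $\Q$-rank.
\end{proof}

\end{document}
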